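\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\PP{\mathcal P}
\def\W{\mathcal W}
\def\eps{\varepsilon}
\newcommand{\crb}{\mathcal V}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{The Kernel of the CR Paneitz Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article it is shown that the kernel of the CR Paneitz operator of a closed strictly pseudoconvex CR three-manifold can be larger than the space of CR pluriharmonic functions, which answers a question of Ho and Takeuchi. Such CR structures exist on every closed orientable three-manifold, and the additional null functions can be chosen to vanish on open sets. Furthermore the codimension of the CR pluriharmonic functions in the kernel is proven to be always finite, and every finite value is attained by a real-analytic structure on the torus.
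\end{abstract}
\maketitle

\section{Introduction}

This article deals with the null space of the CR Paneitz operator. On a strictly pseudoconvex CR manifold $M$ of dimension three the CR pluriharmonic functions, i.e.\ the functions which are locally real parts of CR functions, are the solutions of an equation of order three, see Lee \cite{Lee}. The divergence of that equation defines the CR Paneitz operator $P$, a real and CR covariant operator of order four which goes back to Graham-Lee \cite{GL} and Hirachi \cite{Hir}. It controls the dependence of the CR $Q$-curvature on the contact form. Its sign is an essential hypothesis in the embedding theorem of Chanillo-Chiu-Yang \cite{CCY} and in the positive mass theorem of Cheng-Malchiodi-Yang \cite{CMY}.

We write $\ker P$ for the space of smooth real-valued solutions of $Pu=0$. By construction it contains the space $\PP$ of CR pluriharmonic functions, and the difference between the two is measured by
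\begin{equation*}
\W=\ker P/\PP.
\end{equation*}
Case-Chanillo-Yang \cite{CaCY}, who work with the orthogonal complement of $\PP$ instead of the quotient, call it the supplementary space.

For closed manifolds all evidence so far has pointed to $\W=0$. Graham-Lee showed that the analogous operator in dimension at least five has only CR pluriharmonic null functions, and their argument applies in dimension three if the torsion vanishes. Hsiao \cite{Hsi} proved that $\W$ is finite dimensional if $M$ is embeddable, and Takeuchi \cite{Tak1} was then able to show that in this case $\W=0$. These results depend on the closed range of the Kohn Laplacian or on a complex filling of $M$, neither of which is available for nonembeddable structures. For these the operator has been analysed on the Rossi spheres \cite{Tak2} and on a class of tori \cite{HT}. Ho and Takeuchi point out that no CR manifold with $\W\neq0$ is known and ask whether one exists \cite[Problem 9.2]{HT}.

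Our main result is that such structures exist on every closed orientable three-manifold. The null functions which we construct show in addition that $P$ does not have the unique continuation property.

\begin{Thm}\label{MainThm}
Let $(M,\xi)$ be a closed connected overtwisted contact three-manifold and $r\in\N$. Then there are a smooth strictly pseudoconvex CR structure with contact distribution $\xi$ and functions $u_1,\dotsc,u_r\in\ker P\setminus\PP$ whose supports are pairwise disjoint proper subsets of $M$. In particular, every closed orientable three-manifold carries CR structures for which $\dim\W$ is arbitrarily large.
\end{Thm}

We also determine which dimensions are possible.

\begin{Thm}\label{DimThm}
The space $\W$ is finite dimensional for every closed strictly pseudoconvex CR three-manifold, embeddable or not. For each $r\in\N_0$ there is a real-analytic strictly pseudoconvex CR structure on the torus $\T^3$ with $\dim_\R\W=r$.
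\end{Thm}

The simplest case is completely explicit, see Example \ref{Hypo}. Our examples do not include the standard contact structure of $S^3$, and we do not know whether it supports a CR structure with $\W\neq0$.

Both theorems rest on the fact that $u\in\ker P$ determines a closed section of the canonical bundle whose real part is exact and has vanishing helicity. At high frequencies the helicity of closed sections is definite, since a closed section and its conjugate have their wavefront sets in opposite cones. This gives the finiteness of $\W$. Opposite cones are used in the same manner in the microlocal reflection principle, cf.\ e.g.\ \cite[Section 6]{Fur}. At low frequencies the helicity can vanish if the contact structure twists enough. In order to cut off the resulting null functions we pass through a sequence of exact solutions of increasing frequency. This method is due to Cohen and Pli\'s, see \cite[Section 13.6]{Hor}, and was applied by Rosay \cite{Ros} to produce CR functions that vanish on open sets. The new ingredient needed for $P$ is an explicit formula, Lemma \ref{Correction}, which turns approximate solutions into exact ones by changing the CR structure.

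The paper is organized in the following way. In section \ref{sec:forms} the equation $Pu=0$ is rewritten in terms of differential forms, and in section \ref{sec:finite} we prove that $\W$ is finite dimensional. Section \ref{sec:tubes} contains the computation of $\W$ for tubes over plane curves, which completes the proof of Theorem \ref{DimThm}. The proof of Theorem \ref{MainThm} is given in section \ref{sec:compact}.

\section{The CR Paneitz operator and closed canonical forms}\label{sec:forms}

In this section we fix the notation and describe $\ker P$ in the form that will be used throughout. All objects are smooth unless stated otherwise, and contact structures are cooriented.

A CR structure on a three-manifold $M$ is a complex line bundle $\crb\subseteq\C TM$ with $\crb\cap\bar\crb=0$. Equivalently, $\crb=\{X+iJX\mid X\in H\}$ for a plane field $H$ and a complex structure $J$ on $H$. There is no integrability condition in this dimension. The structure is strictly pseudoconvex iff $H$ is a contact structure, and then we choose a real form $\theta$ with $\ker\theta=H$ and $d\theta(X,JX)>0$ for $0\neq X\in H$. We denote by $T'M$ the annihilator of $\crb$ and by $K=\bigwedge^2T'M$ the canonical bundle. A complex two-form is a section of $K$ iff its contraction with $\crb$ vanishes. Since $T'M$ has rank two, the product of a section of $T'M$ and a section of $K$ is zero.

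Locally we choose a section $\theta^1$ of $T'M$ with $d\theta=i\theta^1\wedge\theta^{\bar1}$. The Tanaka-Webster connection and its torsion are given by
\begin{equation*}
d\theta^1=\theta^1\wedge\omega_1{}^1+A_{\bar1\bar1}\,\theta\wedge\theta^{\bar1},\qquad \omega_1{}^1+\overline{\omega_1{}^1}=0,
\end{equation*}
and covariant derivatives are indicated by the indices $1,\bar1,0$.

\begin{Def}
For a real-valued function $u$ we set $P_1u=u_{\bar111}+iA_{11}u_{\bar1}$. The \emph{CR Paneitz operator} is $Pu=(P_1u)_{\bar1}$.
\end{Def}

The next statement is known, cf.\ \cite{Lee,Hir,Tak1}. We include the computation since everything else depends on it.

\begin{Lem}\label{Forms}
For each real-valued function $u$ there are a unique real one-form $\beta_u$ and a unique section $\omega_u$ of $K$ such that
\begin{equation}\label{Defining}
\beta_u+i\,du\ \text{ is a section of }T'M\qquad\text{and}\qquad d\beta_u=\real\omega_u.
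\end{equation}
We have $u\in\PP$ if and only if $\omega_u=0$, and $u\in\ker P$ if and only if $d\omega_u=0$.
\end{Lem}

\begin{proof}
The first condition means that $\beta_u=i(u_1\theta^1-u_{\bar1}\theta^{\bar1})+c\,\theta$ with a real function $c$. A real two-form is the real part of a section of $K$, which is then unique, iff it has no component along $\theta^1\wedge\theta^{\bar1}$. For $d\beta_u$ this holds exactly when $c=u_{1\bar1}+u_{\bar11}$. The identity $d^2u=0$ gives
\begin{equation*}
u_{1\bar1}-u_{\bar11}=iu_0,\qquad u_{01}-u_{10}=A_{11}u_{\bar1}.
\end{equation*}
Hence the coefficient of $\theta\wedge\theta^1$ in $d\beta_u$ is $iu_{10}-iA_{11}u_{\bar1}-c_1=-2P_1u$. It follows that
\begin{equation*}
\omega_u=-4(P_1u)\,\theta\wedge\theta^1,\qquad d\omega_u=4i(Pu)\,\theta\wedge d\theta.
\end{equation*}
Finally, $\omega_u=0$ iff locally $\beta_u=dv$ for some real function $v$, that is iff $u$ is locally the imaginary part of a CR function $v+iu$.
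\end{proof}

Thus $u\mapsto\omega_u$ identifies $\W$ with a real vector space of closed sections of $K$. Note that $\ker P$ and $\PP$ do not change if $J$ is replaced by $-J$.

\begin{Cor}\label{Orth}
Let $M$ be closed and $u\in\ker P$. Then $\int_M\beta_u\wedge\omega=0$ for every closed section $\omega$ of $K$. In particular
\begin{equation}\label{Helicity}
\int_M\beta_u\wedge d\beta_u=0.
\end{equation}
\end{Cor}

\begin{proof}
We have $(\beta_u+i\,du)\wedge\omega=0$, and $du\wedge\omega$ is exact. For \eqref{Helicity} we choose $\omega=\omega_u$ and take the real part.
\end{proof}

\section{Finite dimensionality of the supplementary space}\label{sec:finite}

Throughout this section $M$ is closed and connected. We choose a Riemannian metric for which $\theta$ has length one and $J$ is an isometry of $H$, and write $\lVert\,\cdot\,\rVert_s$ for the Sobolev norms and $(\,\cdot\,,\cdot\,)$ for the Hermitian $L^2$ product.

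We need the following case of H\"ormander's theorem on subelliptic operators \cite[Theorem 27.1.11]{Hor}. A scalar differential operator with principal symbol $p$ is microlocally hypoelliptic at every nonzero covector where $p\neq0$, and at every one where $p=0$ and $\{\real p,\imag p\}>0$.

In a local frame of $K$ the equation $d\omega=0$ is a scalar equation of order one with principal symbol $p(\zeta)=\zeta(X+iJX)$. This symbol vanishes only at the covectors $\zeta=t\theta$, where
\begin{equation*}
\{\real p,\imag p\}=t\,\theta([X,JX])=-t\,d\theta(X,JX).
\end{equation*}
Hence there is a half-line bundle $\Sigma$, consisting either of the positive or of the negative multiples of $\theta$, such that $\WF\omega\subseteq\Sigma$ for every closed distribution section $\omega$ of $K$. The closed sections of class $H^{-1}$ form a Hilbert space. By the closed graph theorem every pseudodifferential operator $Q$ whose microsupport does not meet $\Sigma$ therefore satisfies
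\begin{equation}\label{OffCone}
\lVert Q\omega\rVert_1\leq C\lVert\omega\rVert_{-1}\qquad\text{if }d\omega=0.
\end{equation}

\begin{Prop}\label{Garding}
There are constants $c,C>0$ with the following property. If $\omega$ is a closed section of $K$ and $\real\omega=d\beta$ for a real one-form $\beta$, then
\begin{equation*}
\biggl\lvert\int_M\beta\wedge d\beta\,\biggr\rvert\geq c\lVert\omega\rVert_{-1/2}^2-C\lVert\omega\rVert_{-1}^2.
\end{equation*}
\end{Prop}

\begin{proof}
Let $G$ be the Green operator of the Hodge Laplacian on two-forms and $B=\ast\, d^\ast G$. The integral does not depend on the choice of the primitive $\beta$, and $d^\ast G\real\omega$ is a primitive. Since $B$ is a real operator, we obtain
\begin{equation}\label{Split}
\int_M\beta\wedge d\beta=(B\real\omega,\real\omega)=\tfrac12\real(B\omega,\omega)+\tfrac12\real(B\omega,\bar\omega).
\end{equation}

We consider the last term first. Choose an operator $Q$ of order zero such that the microsupport of $I-Q$ does not meet $\Sigma$, while the microsupport of $Q$ is disjoint from its own image under $\zeta\mapsto-\zeta$. That image is the microsupport of the conjugate operator $\bar Q$, so $\bar Q^\ast BQ$ is smoothing. By \eqref{OffCone} applied to $I-Q$,
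\begin{equation*}
(B\omega,\bar\omega)=(\bar Q^\ast BQ\omega,\bar\omega)+O(\lVert\omega\rVert_{-1}^2)=O(\lVert\omega\rVert_{-1}^2).
\end{equation*}

For the other term we identify two-forms with vector fields by means of the metric. Then $B$ is a pseudodifferential operator of order $-1$ with the Hermitian principal symbol $v\mapsto i\lvert\zeta\rvert^{-2}\zeta\times v$. For $\zeta\in\Sigma$ the cross product with $\zeta$ acts on $H$ as $\pm\lvert\zeta\rvert J$, and $K$ corresponds to an eigenspace of $J$ in $\C\otimes H$. Hence the compression $B_K$ of $B$ to the line bundle $K$ has a real principal symbol, which equals $\epsilon\lvert\zeta\rvert^{-1}$ on $\Sigma$ with a fixed sign $\epsilon$. We can thus find an operator $B'$ of order $-1$ on $K$ such that $\epsilon B'$ has a positive principal symbol and the microsupport of $B'-B_K$ does not meet $\Sigma$. Now \eqref{OffCone} and G\aa rding's inequality give
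\begin{equation*}
\epsilon\real(B\omega,\omega)=\epsilon\real(B'\omega,\omega)+O(\lVert\omega\rVert_{-1}^2)\geq c\lVert\omega\rVert_{-1/2}^2-C\lVert\omega\rVert_{-1}^2.
\end{equation*}
Together with \eqref{Split} this proves the claim.
\end{proof}

\begin{Cor}\label{Finite}
The space $\W$ is finite dimensional.
\end{Cor}

\begin{proof}
By \eqref{Helicity} and Proposition \ref{Garding} we have $\lVert\omega_u\rVert_{-1/2}\leq C\lVert\omega_u\rVert_{-1}$ for all $u\in\ker P$. Since the inclusion $H^{-1/2}\subseteq H^{-1}$ is compact, the sections $\omega_u$ form a finite dimensional space.
\end{proof}

\section{Tubes over plane curves}\label{sec:tubes}

We turn now to CR structures which are invariant under a two-dimensional torus. Nonembeddable structures with this symmetry were considered by Barrett \cite{Bar} and by Ho-Takeuchi \cite{HT}. We write $\T^2=(\R/2\pi\Z)^2$, and $a\times b=a_1b_2-a_2b_1$ for vectors in the plane.

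\begin{Def}
Let $I$ be an interval or the circle $\R/2\pi\Z$. A curve $x\colon I\to\R^2$ is \emph{locally convex} iff $x'\times x''>0$. The \emph{tube} over $x$ is the manifold $I\times\T^2$, with coordinates $(s,y)$, together with the CR structure spanned by
\begin{equation*}
L=\partial_s+i\,x'(s)\cdot\partial_y.
\end{equation*}
\end{Def}

The plane field of the tube is the kernel of $x_2'\,dy_1-x_1'\,dy_2$, which is a contact form because $x'\times x''\neq0$. If we set $z=x(s)+iy$, then $Lz=0$ and $L\bar z=2x'$. Hence $T'M$ is spanned by $dz_1$ and $dz_2$. With $\vol=ds\wedge dy_1\wedge dy_2$ we have for every one-form $\alpha$
\begin{equation}\label{Wedge}
\alpha\wedge dz_1\wedge dz_2=-\alpha(L)\,\vol.
\end{equation}
For $k\in\Z^2$ we put
\begin{equation*}
E_k=e^{k\cdot z},\qquad\sigma_k=E_k\,(k\times dz),\qquad\text{so that}\quad d\sigma_k=\lvert k\rvert^2E_k\,dz_1\wedge dz_2.
\end{equation*}

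\begin{Lem}\label{Modes}
Let $k\neq0$, $c\in\R$, and let $g$ be a real function on $I$ with $g'=-e^{2k\cdot x}\,k\times x'$. Set $f=gE_k^{-1}+cE_k$ and $u=\imag f$. Then
\begin{equation*}
\beta_u=\real\sigma_k+d\real f,\qquad\omega_u=d\sigma_k,
\end{equation*}
and in particular $u\in\ker P\setminus\PP$. Moreover $\beta_u\wedge d\beta_u=-\tfrac12\lvert k\rvert^2\lvert E_k\rvert^2\Lambda\,\vol$, where
\begin{equation}\label{Lambda}
\Lambda=2c\,k\cdot x'+k\times x'+\bigl(g'-2(k\cdot x')g\bigr)\lvert E_k\rvert^{-2}\cos(2k\cdot y).
\end{equation}
\end{Lem}

\begin{proof}
Let $\eta=\real\sigma_k+df$. We have $(\real\sigma_k)(L)=\bar E_k\,k\times x'$ and $Lf=g'E_k^{-1}=-\bar E_k\,k\times x'$. Thus $\eta(L)=0$, and the pair $(\real\eta,d\sigma_k)$ satisfies \eqref{Defining}. Since $\eta\wedge\omega_u=0$, it follows that $\beta_u\wedge d\beta_u=\tfrac12\real(\bar\eta\wedge\omega_u)$. Now \eqref{Lambda} is a consequence of \eqref{Wedge} and
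\begin{equation*}
\bar\eta(L)=\bar E_k\,k\times x'+\bigl(g'-2(k\cdot x')g\bigr)\bar E_k^{-1}+2c(k\cdot x')\bar E_k.\qedhere
\end{equation*}
\end{proof}

For the rest of this section $x$ is a closed curve. If $n(p)$ denotes its winding number around $p\in\R^2$, we define
\begin{equation*}
F_x(\kappa)=\int_{\R^2}n(p)\,e^{2\kappa\cdot p}\,dp\quad(\kappa\in\R^2),\qquad Z_x=\{k\in\Z^2\mid F_x(k)=0\}.
\end{equation*}
Green's formula gives
\begin{equation}\label{Green}
\oint e^{2\kappa\cdot x}\,\kappa\times x'\,ds=2\lvert\kappa\rvert^2F_x(\kappa),\qquad\oint x\times x'\,ds=2F_x(0).
\end{equation}

\begin{Thm}\label{TubeThm}
For the tube over a closed locally convex curve $x$ we have
\begin{equation*}
\dim_\R\W=2\,\#\bigl(Z_x\setminus\{0\}\bigr)+\#\bigl(Z_x\cap\{0\}\bigr).
\end{equation*}
\end{Thm}

\begin{proof}
Let $u\in\ker P$ and write $\omega_u=h\,dz_1\wedge dz_2$. Then $Lh=0$ by \eqref{Wedge}, and Fourier expansion in $y$ shows that $h=\sum_kc_kE_k$ with constants $c_k$. For $k\neq0$ Corollary \ref{Orth}, Stokes' theorem and \eqref{Green} give
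\begin{equation*}
0=\int\beta_u\wedge d\sigma_k=\frac12\int\sigma_k\wedge\bar\omega_u=-\int E_k\bar h\,(k\times x')\,\vol=-8\pi^2\lvert k\rvert^2\,\bar c_kF_x(k).
\end{equation*}
In order to treat $k=0$ we note that
\begin{equation*}
dz_1\wedge dz_2=-dy_1\wedge dy_2+i\,d\tau,\qquad\text{where }\tau=x_1\,dy_2-x_2\,dy_1.
\end{equation*}
The exact form $\real\omega_u$ has integral zero over the tori $\{s=\mathrm{const}\}$, hence $\real c_0=0$. We apply Corollary \ref{Orth} to $dz_1\wedge dz_2$ and take the imaginary part. Since $\tau\wedge d\tau=-(x\times x')\,\vol$, we obtain
\begin{equation*}
0=\int\tau\wedge\real\omega_u=-\imag c_0\int\tau\wedge d\tau=8\pi^2\,\imag c_0\,F_x(0).
\end{equation*}
Thus $c_k=0$ for $k\notin Z_x$, and $c_0$ is purely imaginary.

Conversely, if $0\neq k\in Z_x$, then the function $g$ in Lemma \ref{Modes} is periodic by \eqref{Green}. Hence $d\sigma_k$ is of the form $\omega_u$. Translations in $y$ multiply $d\sigma_k$ by arbitrary constants of modulus one, so the same is true for all complex multiples of $d\sigma_k$. If $0\in Z_x$, then there is a periodic function $u=u(s)$ with
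\begin{equation}\label{ZeroMode}
u'=-x\times x'.
\end{equation}
It satisfies $(\tau+i\,du)(L)=0$. Therefore $\beta_u=\tau$ and $\omega_u=-i\,dz_1\wedge dz_2$.
\end{proof}

\begin{Ex}\label{Hypo}
We identify $\R^2$ with $\C$ and consider the hypotrochoid
\begin{equation*}
x(s)=e^{2is}+\sqrt2\,e^{-is}.
\end{equation*}
Here $x'\times x''=6-2\sqrt2\cos3s>0$ and $x\times x'=\sqrt2\cos3s$. According to \eqref{ZeroMode} the function
\begin{equation*}
u=\sin3s
\end{equation*}
lies in $\ker P$ and is not CR pluriharmonic.

It is moreover orthogonal to $\PP$ if the contact form is chosen with $\theta\wedge d\theta=\pm\vol$. Indeed, let $v$ be the average over $\T^2$ of an element of $\PP$. Then $\beta_v$ is closed and invariant, so it has the form $a\cdot dy+b(s)\,ds$ with a constant vector $a$. By \eqref{Defining} the function $v+a\cdot x$ is constant, and hence $v$ is orthogonal to $\sin3s$. Thus the supplementary space is also nonzero when it is defined as $\ker P\cap\PP^\perp$, as in \cite{CaCY,HT}.
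\end{Ex}

\begin{Rem}
The closed section $dz_1\wedge dz_2$ determines a pseudo-Einstein contact form $\theta$ on the tube, and such forms have vanishing $Q$-curvature. The form $e^u\theta$ has vanishing $Q$-curvature iff $u\in\ker P$, whereas it is pseudo-Einstein iff $u\in\PP$, see \cite{Hir,CY}. Example \ref{Hypo} therefore gives a closed CR manifold which has pseudo-Einstein contact forms and also $Q$-flat contact forms that are not pseudo-Einstein. By \cite{Tak1} this cannot happen in the embeddable case.
\end{Rem}

In order to realize all dimensions we need two simple properties of $F_x$.

\begin{Lem}\label{Perturb}
Let $x$ be a closed locally convex curve whose components are trigonometric polynomials.
\begin{enumerate}
\item There is $R>0$ such that $F_{\tilde x}(\kappa)>0$ for all $\lvert\kappa\rvert\geq R$ and all curves $\tilde x$ which are sufficiently $C^1$-close to $x$.
\item For distinct $\kappa_1,\dotsc,\kappa_m\in\R^2$ the map $\tilde x\mapsto(F_{\tilde x}(\kappa_j))_j$ is a submersion at $x$ on a suitable finite dimensional space of trigonometric polynomials. The same holds for $\tilde x\mapsto(F_{\tilde x}(0),\partial_1F_{\tilde x}(0))$.
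\end{enumerate}
\end{Lem}

\begin{proof}
Let $e$ be a unit vector. At a maximum point of $e\cdot x$ we have $e\cdot x'=0$ and $e\cdot x''\leq0$, which together with $x'\times x''>0$ implies $e\times x'>0$. By compactness there is $\delta>0$ such that for all $e$ and all $\tilde x$ near $x$ we have $e\times\tilde x'\geq\delta$ wherever $e\cdot\tilde x\geq\mu-\delta$. Here $\mu$ is the maximum of $e\cdot\tilde x$. For large $\rho$ it follows that
\begin{equation*}
\oint e^{2\rho(e\cdot\tilde x-\mu)}\,e\times\tilde x'\,ds\geq c\rho^{-1}-Ce^{-2\rho\delta}>0,
\end{equation*}
and (1) is a consequence of \eqref{Green}.

The derivative of $F_x(\kappa)$ in the direction of a variation $\dot x$ is $\oint e^{2\kappa\cdot x}\,\dot x\times x'\,ds$. If $\dot x=q\,(x_2',-x_1')$ with a trigonometric polynomial $q$, then $\dot x\times x'=q\lvert x'\rvert^2$. Hence the first part of (2) follows once the functions $e^{2\kappa_j\cdot x}$ are linearly independent. They are exponentials of Laurent polynomials in $e^{is}$, and the differences of the exponents are not constant because $x$ does not lie on a line. It is classical that such exponentials are linearly independent. For the second part we use in the same way the independence of $1$ and $x_1$.
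\end{proof}

\begin{proof}[Proof of Theorem \ref{DimThm}]
The first statement is Corollary \ref{Finite}, applied to each component. For the second one we write $r=2m+e$ with $e\in\{0,1\}$. All curves below are trigonometric polynomials, and all perturbations are so small that local convexity is preserved.

By Lemma \ref{Perturb}(2) we can perturb the curve of Example \ref{Hypo} to a curve $x$ with $F_x(0)=0$ and $\partial_1F_x(0)\neq0$. The zero set of $F_x$ then contains an arc through the origin, on which we choose distinct points $\kappa_1,\dotsc,\kappa_m\neq0$. Let $\kappa_j'$ be rational points sufficiently close to $\kappa_j$. By Lemma \ref{Perturb}(2) and the implicit function theorem a further perturbation of $x$ achieves $F_x(0)=F_x(\kappa_j')=0$ for all $j$. If $q$ is a common denominator of the $\kappa_j'$, then $F_{x/q}(k)=q^{-2}F_x(k/q)$. After replacing $x$ by $x/q$ we may thus assume that $Z_x$ contains the origin and at least $m$ other points.

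The set $Z_x$ is finite by Lemma \ref{Perturb}(1). Choose a subset $S\subseteq Z_x$ which contains exactly $m$ nonzero points and which contains $0$ iff $e=1$. By Lemma \ref{Perturb}(2) there are curves $\tilde x$ arbitrarily close to $x$ such that $F_{\tilde x}$ vanishes on $S$ and nowhere on $Z_x\setminus S$. No new zeros appear in $\Z^2$, by Lemma \ref{Perturb}(1) for $\lvert k\rvert\geq R$ and by continuity for $\lvert k\rvert<R$. Hence $Z_{\tilde x}=S$, and Theorem \ref{TubeThm} shows that $\dim_\R\W=r$ for the tube over $\tilde x$.
\end{proof}

\section{Null functions with compact support}\label{sec:compact}

The aim of this section is the proof of Theorem \ref{MainThm}. We now regard the CR structure as one of the unknowns. Suppose that $u$ is a real function and $\beta,\gamma$ are real one-forms with
\begin{equation}\label{System}
(\beta+i\,du)\wedge d(\beta+i\gamma)=0.
\end{equation}
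Where $\omega=d(\beta+i\gamma)$ does not vanish, its kernel is a complex line bundle $\crb$, and \eqref{System} says that $\beta+i\,du$ annihilates $\crb$. If $\crb$ is a strictly pseudoconvex CR structure, then Lemma \ref{Forms} shows that $\omega_u=\omega$ and $Pu=0$ for this structure. The real and imaginary parts of \eqref{System} are
\begin{equation}\label{RealSystem}
\beta\wedge d\beta=du\wedge d\gamma,\qquad\beta\wedge d\gamma+du\wedge d\beta=0.
\end{equation}
If $\beta$ is a contact form, these equations can be solved without integration.

\begin{Lem}\label{Correction}
Let $u$ be a real function and $\beta_0,\gamma_0$ real one-forms such that $\nu=\beta_0\wedge d\beta_0$ vanishes nowhere. Define a function $b$ and a form $\gamma_1$ by
\begin{equation*}
b\,\nu=-\beta_0\wedge d\gamma_0-du\wedge d\beta_0,\qquad\gamma_1=\gamma_0+b\beta_0,
\end{equation*}
and assume that $du\wedge d\gamma_1=e^{2p}\nu$ with a real function $p$. Then $u$ and the forms
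\begin{equation*}
\beta=e^p\beta_0,\qquad\gamma=\gamma_1+p\,du
\end{equation*}
satisfy \eqref{System}. On every open set where $(u,\beta_0,\gamma_0)$ already satisfies \eqref{System} we have $b=p=0$.
\end{Lem}

\begin{proof}
We have $\beta\wedge d\beta=e^{2p}\nu=du\wedge d\gamma_1=du\wedge d\gamma$. The choice of $b$ gives $\beta_0\wedge d\gamma_1+du\wedge d\beta_0=0$, and therefore
\begin{equation*}
\beta\wedge d\gamma+du\wedge d\beta=e^p\bigl(\beta_0\wedge dp\wedge du+du\wedge dp\wedge\beta_0\bigr)=0.
\end{equation*}
The last assertion is clear from \eqref{RealSystem}.
\end{proof}

We use this lemma to cut off one of the solutions of Lemma \ref{Modes} on the tube over the parabola
\begin{equation}\label{Parabola}
x(s)=\bigl(s-\tfrac12s^2,\;s\bigr),\qquad-\tfrac12\leq s\leq1,
\end{equation}
for which $x'\times x''=1$. Given $N\in\N$ we put
\begin{equation}\label{FirstMode}
g(s)=-N\int_0^se^{2Nx_1}x_2'\,ds,\qquad u_\pm=\imag\bigl(g\,e^{-Nz_1}\pm N^2e^{Nz_1}\bigr).
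\end{equation}
These are the functions of Lemma \ref{Modes} with $k=(N,0)$ and $c=\pm N^2$.

\begin{Prop}\label{Tail}
Fix one of the two signs and let $N=4^{j_0}$. If $j_0$ is large enough, then there are a vector field $\tilde L$ on $[-\frac12,1]\times\T^2$, which spans a strictly pseudoconvex CR structure, and a null function $u$ of the CR Paneitz operator of that structure such that
\begin{equation*}
\tilde L=L,\ u=0\quad\text{for }s\leq0,\qquad\qquad\tilde L=L,\ u=u_\pm\quad\text{for }s\geq\tfrac12.
\end{equation*}
Furthermore $\tilde L\to L$ in $C^1$ as $j_0\to\infty$.
\end{Prop}

\begin{proof}
We begin with a sequence of exact solutions on the tube. For $j\geq j_0-1$ let $k_j=N_j(1,a_j-1)$, where
\begin{equation*}
N_j=8^j,\quad a_j=\tfrac{17}{16}\,2^{-j}\quad(j\geq j_0),\qquad N_{j_0-1}=N,\quad a_{j_0-1}=1.
\end{equation*}
Then $k_j\in\Z^2$, and for $0\leq s\leq1$ we have
\begin{equation*}
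k_j\cdot x'=N_j(a_j-s),\qquad\lvert k_j\times x'\rvert\leq2N_j.
\end{equation*}
Let $g_j$ and $f_j$ be the functions of Lemma \ref{Modes} with $k=k_j$, $g_j(0)=0$ and $c=\pm N_j^2$, and let $\Lambda_j$ be given by \eqref{Lambda}. Since $k_j\cdot x$ is increasing on $[0,a_j]$, we have $\lvert g_j\rvert\leq2N_j\lvert E_{k_j}\rvert^2$ on this interval. Consequently
\begin{equation}\label{Nondeg}
\lvert\Lambda_j\rvert\geq(2N_j^2-8N_j)\,k_j\cdot x'\geq1\qquad\text{wherever }s\geq0\text{ and }k_j\cdot x'\geq1.
\end{equation}

We choose constants $\eps_j>0$, beginning with $\eps_{j_0-1}=1$, in such a way that the functions $\varphi_j(s)=\log\eps_j+k_j\cdot x(s)$ satisfy $\varphi_j(2^{-j})=\varphi_{j-1}(2^{-j})$ for $j\geq j_0$. Write $t=2^js$ and suppose that $\lvert t-1\rvert\leq\frac1{32}$. For $j>j_0$ we have
\begin{equation*}
\varphi_{j-1}'-\varphi_j'=4^j\bigl(\tfrac78t-\tfrac{51}{64}\bigr)\geq4^j/20.
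\end{equation*}
For $j=j_0$ the left hand side is $4^j(t-s-\frac1{16})$, so the same lower bound holds. We conclude that
\begin{equation}\label{Dominance}
\begin{aligned}
\varphi_{j-1}-\varphi_j&\geq2^j/1280&&\text{on }Y_j^+=\bigl\{\tfrac{65}{64}\leq2^js\leq\tfrac{33}{32}\bigr\},\\
\varphi_j-\varphi_{j-1}&\geq2^j/1280&&\text{on }Y_j^-=\bigl\{\tfrac{31}{32}\leq2^js\leq\tfrac{63}{64}\bigr\}.
\end{aligned}
\end{equation}
Accordingly we call the index $j-1$ dominant on $Y_j^+$ and the index $j$ dominant on $Y_j^-$.

Fix smooth functions $\vartheta^\pm$ such that $\vartheta^-=0$ near $(-\infty,\frac{31}{32}]$, $\vartheta^-=1$ near $[\frac{63}{64},\infty)$, $\vartheta^+=1$ near $(-\infty,\frac{65}{64}]$ and $\vartheta^+=0$ near $[\frac{33}{32},\infty)$. We set
\begin{equation*}
\chi_{j_0-1}(s)=\vartheta^-(2^{j_0}s),\qquad\chi_j(s)=\vartheta^+(2^js)\,\vartheta^-(2^{j+1}s)\quad(j\geq j_0)
\end{equation*}
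and define
\begin{gather*}
\sigma=\sum_j\eps_j\chi_j\sigma_{k_j},\qquad f=\sum_j\eps_j\chi_jf_j,\\
u=\imag f,\qquad\beta_0=\real\sigma+d\real f,\qquad\gamma_0=\imag\sigma.
\end{gather*}
At each point at most two terms are nonzero. The support of $\chi_j$ in $[-\frac12,1]$ is contained in $[0,a_j]$, and there the derivatives of order $m$ of $\eps_j\chi_jf_j$ are bounded by $C_m2^{C_mj}e^{\varphi_j}$. For $j\geq j_0$ integration of $\varphi_j'$ gives
\begin{equation*}
\varphi_{j+1}(2^{-j-1})=\varphi_j(2^{-j-1})\leq\varphi_j(2^{-j})-2^j/8,
\end{equation*}
and $\varphi_j\leq\varphi_j(2^{-j})+2^j/512$ on the support of $\chi_j$. Hence $\varphi_j\leq C(j_0)-2^j/9$ on this support. It follows that $u$ is smooth, that $u=0$ for $s\leq0$, and that $u=u_\pm$ for $s\geq\frac12$.

For $s>0$ the cutoff functions are locally constant outside compact subsets of the interiors of the zones $Y_j^\pm$. At such points Lemma \ref{Modes} and linearity show that $\beta_u=\beta_0$ and $\omega_u=d\sigma$ for the tube structure. Thus $Pu=0$ and \eqref{System} holds there. It remains to correct the structure inside the zones.

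We call a family of functions or forms on the zones $Y_j^\pm$ \emph{moderate} iff for each $m$ its derivatives of order at most $m$ are bounded by $C_m2^{C_mj}$, with $C_m$ independent of $j$ and $j_0$. We call it \emph{negligible} iff it is $e^{-2^j/1280}$ times a moderate family. Both classes are closed under differentiation and under multiplication with moderate families. The reciprocal of a moderate function of modulus at least one is moderate. If $h$ is negligible and $j_0$ is large, then $\lvert h\rvert\leq\frac12$, and $\log(1+h)$ and $e^h-1$ are negligible.

Consider a zone with dominant index $l$. We write $\varphi=\varphi_l$ and denote by $(u_\ast,\beta_\ast,\gamma_\ast)$ the solution of \eqref{System} formed from $\eps_l\sigma_{k_l}$ and $\eps_lf_l$ alone. This triple is $e^\varphi$ times a moderate one, and $\varphi'$ is moderate. Since $\chi_l=1$ on the zone, \eqref{Dominance} shows that $(u,\beta_0,\gamma_0)$ differs from $(u_\ast,\beta_\ast,\gamma_\ast)$ by $e^\varphi$ times a negligible triple. We also have $k_l\cdot x'\geq1$ on the zone. Lemma \ref{Modes} and \eqref{Nondeg} therefore give
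\begin{equation*}
\beta_\ast\wedge d\beta_\ast=e^{2\varphi}h\,\vol,\qquad h\text{ moderate},\quad\lvert h\rvert\geq2.
\end{equation*}
Thus for large $j_0$ the form $\nu=\beta_0\wedge d\beta_0$ is $e^{2\varphi}\vol$ times a moderate function of modulus at least one. Since the dominant triple satisfies \eqref{RealSystem}, the function $b$ of Lemma \ref{Correction} is negligible, and so is $(du\wedge d\gamma_1)/\nu-1$. Hence $p$ is defined and negligible. We obtain forms $\beta,\gamma$ which solve \eqref{System} together with $u$ and which agree with $\beta_0,\gamma_0$ near the boundary of the zone. Moreover
\begin{equation*}
\omega=d(\beta+i\gamma)=\eps_l\lvert k_l\rvert^2E_{k_l}\bigl(dz_1\wedge dz_2+\varrho\bigr)
\end{equation*}
with a negligible two-form $\varrho$.

It follows that $\omega$ vanishes nowhere on the zone, and that its kernel is spanned by a unique vector field $\tilde L$ with $ds(\tilde L)=1$. The difference $\tilde L-L$ is negligible and vanishes near the boundary of the zone. We put $\tilde L=L$ outside the zones. Then $\tilde L-L$ is smooth, it is flat at $s=0$, and it tends to zero in $C^1$ as $j_0\to\infty$. For large $j_0$ the field $\tilde L$ therefore spans a strictly pseudoconvex CR structure. For this structure $Pu=0$ holds inside the zones by the observation following \eqref{System}. We have seen that it holds at the other points with $s\neq0$, and it holds at $s=0$ by continuity.
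\end{proof}

Two such ends can be joined if the curve between them turns far enough. We denote by $\mathcal L$ the layer $[0,3\pi]\times\T^2$, with coordinates $(\alpha,y)$ and the contact structure $\ker(\sin\alpha\,dy_1-\cos\alpha\,dy_2)$.

\begin{Thm}\label{LayerThm}
Let $(M,\xi)$ be a contact three-manifold which contains $r$ pairwise disjoint copies of $\mathcal L$. Then there is a strictly pseudoconvex CR structure with contact distribution $\xi$ such that the interior of each copy contains the support of a function in $\ker P\setminus\PP$.
\end{Thm}

\begin{proof}
We write the tangent of the parabola \eqref{Parabola} as $x'=\lvert x'\rvert(\cos\alpha,\sin\alpha)$. The angle $\alpha$ increases from a value $\alpha_0\in(0,\pi/4)$ to $\alpha(1)=\pi/2$. We extend $\alpha$ and $\lvert x'\rvert$ smoothly to an interval $[-\frac12,S]$ in such a way that $\alpha'>0$, $\lvert x'\rvert>0$ and $\alpha(S)=3\pi/2$, with $\alpha'=\lvert x'\rvert=1$ near $S$. This defines a locally convex extension of $x$ which ends with an arc of a circle.

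The function $x_1$ attains its maximum only at $s=1$, where $x_2'=1$. Hence we can fix $N=4^{j_0}$ so large that Proposition \ref{Tail} applies for both signs and
\begin{equation}\label{Balance}
\int_0^Se^{2Nx_1}x_2'\,ds>0.
\end{equation}
Let $\chi\geq0$ be a nondecreasing function which equals one near $S$ and is supported in a short final part of the circular arc, on which $x_1'\leq0$ and $x_1''>0$. If we replace $x_2'$ by $x_2'-\lambda\chi$ with $\lambda>0$, then $x'\times x''$ changes by
\begin{equation*}
\lambda(\chi x_1''-\chi'x_1')\geq0.
\end{equation*}
The curve thus remains locally convex, and its tangent angle still increases from $\alpha_0$ to $3\pi/2$. The integral \eqref{Balance} is an affine and strictly decreasing function of $\lambda$. We choose the value of $\lambda$ for which it vanishes.

Next we continue the curve to $[-\frac12,2S+\frac12]$ by reflection,
\begin{equation*}
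x_1(2S-s)=x_1(s),\qquad x_2(2S-s)=2x_2(S)-x_2(s).
\end{equation*}
The result is smooth and locally convex, and its tangent angle runs through $[\alpha_0,3\pi-\alpha_0]$. With $\alpha$ as coordinate, the tube over this curve is thus a subset of $\mathcal L$ with the induced contact structure. The map
\begin{equation*}
R(s,y_1,y_2)=(2S-s,y_1,-y_2)
\end{equation*}
satisfies $z_1\circ R=z_1$ and $z_2\circ R=2x_2(S)-z_2$, so it is a CR automorphism of the tube. The formulas \eqref{FirstMode} define functions $u_\pm\in\ker P\setminus\PP$ on the whole tube. By the choice of $\lambda$ we have $g(S)=0$, hence $g(2S-s)=-g(s)$ and
\begin{equation*}
u_+=-u_-\circ R.
\end{equation*}

For $s\leq1$ we now take the structure and the function given by Proposition \ref{Tail} for the sign $+$. For $1\leq s\leq2S-1$ we take the tube structure and $u_+$. For $s\geq2S-1$ we pull back by $R$ the structure given by Proposition \ref{Tail} for the sign $-$, together with the negative of its null function. These pieces fit together smoothly. We obtain a strictly pseudoconvex CR structure and a function $u\in\ker P\setminus\PP$ supported in $\{0\leq s\leq2S\}$.

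If $j_0$ was chosen large enough, then the new contact structure is joined to that of the tube by a linear path of contact forms which is constant near the boundary. By Gray's theorem \cite{Gei} a diffeomorphism with compact support in the interior carries the new contact structure to the original one. After transporting $J$ and $u$ by this diffeomorphism we may assume that the contact distribution is that of $\mathcal L$.

We place this model in each of the given copies of $\mathcal L$, and replace $J$ by $-J$ if necessary to match the coorientation of $\xi$. The complex structures on $\xi$ which are compatible with the coorientation are the sections of a bundle with contractible fibres. Hence $J$ extends from a neighbourhood of the supports to all of $M$. The functions extend by zero and remain in $\ker P$, since $P$ is a differential operator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
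We perform $2r+1$ full Lutz twists along a transverse knot in $(M,\xi)$. The resulting contact structure is overtwisted and homotopic to $\xi$ as a plane field, see \cite[Chapter 4]{Gei}. By Eliashberg's theorem \cite{Eli}, homotopic overtwisted contact structures on a closed three-manifold are isotopic. Hence $(M,\xi)$ itself contains the region created by the twists, and in particular a copy of $[\pi,(4r+2)\pi]\times\T^2$ with the contact structure $\ker(\sin\alpha\,dy_1-\cos\alpha\,dy_2)$. The intervals $[(4i-2)\pi,(4i+1)\pi]$, $i=1,\dotsc,r$, give $r$ disjoint copies of $\mathcal L$, and Theorem \ref{LayerThm} yields the functions $u_1,\dotsc,u_r$.

The sections $\omega_{u_i}$ are nonzero and have disjoint supports, so $\dim\W\geq r$. The last statement follows since every closed orientable three-manifold carries an overtwisted contact structure by the theorem of Lutz and Martinet, see \cite[Chapter 4]{Gei}.
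\end{proof}

\begin{Rem}
The map $u\mapsto\omega_u$ is a differential operator which vanishes on $\PP$. Hence no nontrivial linear combination of $u_1,\dotsc,u_r$ lies in the $L^2$ closure of $\PP$, and the orthogonal complement of $\PP$ in the $L^2$ kernel of $P$ has dimension at least $r$ as well.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{Bar} D.~E. Barrett. A remark on the global embedding problem for three-dimensional CR manifolds. \emph{Proc. Amer. Math. Soc.}, 102:888--892, 1988.

\bibitem{CaCY} J.~S. Case, S.~Chanillo, and P.~Yang. A remark on the kernel of the CR Paneitz operator. \emph{Nonlinear Anal.}, 126:153--158, 2015.

\bibitem{CY} J.~S. Case and P.~Yang. A Paneitz-type operator for CR pluriharmonic functions. \emph{Bull. Inst. Math. Acad. Sin. (N.S.)}, 8:285--322, 2013.

\bibitem{CCY} S.~Chanillo, H.-L. Chiu, and P.~Yang. Embeddability for 3-dimensional Cauchy-Riemann manifolds and CR Yamabe invariants. \emph{Duke Math. J.}, 161:2909--2921, 2012.

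\bibitem{CMY} J.-H. Cheng, A.~Malchiodi, and P.~Yang. A positive mass theorem in three dimensional Cauchy-Riemann geometry. \emph{Adv. Math.}, 308:276--347, 2017.

\bibitem{Eli} Y.~Eliashberg. Classification of overtwisted contact structures on 3-manifolds. \emph{Invent. Math.}, 98:623--637, 1989.

\bibitem{Fur} S.~F\"urd\"os. Ultradifferentiable CR manifolds. arXiv preprint, 2018.

\bibitem{Gei} H.~Geiges. \emph{An Introduction to Contact Topology}. Cambridge University Press, 2008.

\bibitem{GL} C.~R. Graham and J.~M. Lee. Smooth solutions of degenerate Laplacians on strictly pseudoconvex domains. \emph{Duke Math. J.}, 57:697--720, 1988.

\bibitem{Hir} K.~Hirachi. Scalar pseudo-Hermitian invariants and the Szeg\H{o} kernel on three-dimensional CR manifolds. In \emph{Complex Geometry (Osaka, 1990)}, pages 67--76. Dekker, 1993.

\bibitem{HT} P.~T. Ho and Y.~Takeuchi. Non-embeddable torus and CR Paneitz operator. arXiv:2606.24508, 2026.

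\bibitem{Hor} L.~H\"ormander. \emph{The Analysis of Linear Partial Differential Operators I--IV}. Springer, 1983--1985.

\bibitem{Hsi} C.-Y. Hsiao. On CR Paneitz operators and CR pluriharmonic functions. \emph{Math. Ann.}, 362:903--929, 2015.

\bibitem{Lee} J.~M. Lee. Pseudo-Einstein structures on CR manifolds. \emph{Amer. J. Math.}, 110:157--178, 1988.

\bibitem{Ros} J.-P. Rosay. CR functions vanishing on open sets. (Almost) complex structures and Cohen's example. \emph{Indag. Math. (N.S.)}, 9:289--303, 1998.

\bibitem{Tak1} Y.~Takeuchi. Nonnegativity of the CR Paneitz operator for embeddable CR manifolds. \emph{Duke Math. J.}, 169:3417--3438, 2020.

\bibitem{Tak2} Y.~Takeuchi. CR Paneitz operator on non-embeddable CR manifolds. arXiv preprint, 2024.

\end{thebibliography}
\end{document}
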